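\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A quadric governing the Sarkisov links of Fano 3-folds of Tom type}
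\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Campo's classification of the Sarkisov links that start at a Tom centre of an index 1 Fano 3-fold in codimension 4, and we correct its last case. Each link is read off from one quadratic form in four variables. We also show that these 3-folds have Picard rank 1 unless they are in $\PP^2\times\PP^2$ format.
\end{abstract}

\maketitle

\section{Introduction}

Birational maps between 3-fold Mori fibre spaces factor into Sarkisov links \cite{Cor95}, so the birational rigidity of a Fano 3-fold is a question about the links that leave it. In index 1 the answer depends strongly on the anticanonical codimension. Quasi-smooth hypersurfaces are rigid \cite{CPR,CP}, most families in codimension 2 are not \cite{Oka,AZ}, and in codimension 3 only three families are rigid \cite{BZ,AO}. In codimension 4, Brown, Kerber and Reid \cite{BKR} built the Tom and Jerry families by unprojection, and Campo \cite{Cam} described the links that start at a Tom centre.

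Campo places the Kawamata blow-up in a toric variety and finds its ideal by a Gr\"obner basis computation. She then restricts the toric 2-ray game case by case, using patterns observed in the table of weights of \cite{BKR}. We replace this analysis by one rule. One of the Tom pfaffians is quadratic in the ideal variables $y_1,\dots,y_4$, and its quadratic part defines a quadric $Q\subset\PP^3$. Let $B_d$ be the intersection of $Q$ with the coordinate subspace of weight $d$. After the flop, \emph{the steps of the link are the non-empty $B_d$ with $d\geq d_3$, and $B_d$ is the image of the curves contracted at that step} (Theorem \ref{rule}). The table is needed only to attach names to families.

The rule rests on the equality $\rho_X=1$, which we prove for all the families at once in Section \ref{picard}. This equality is also what makes the end of the link a Mori fibre space. It is obtained in twelve cases in \cite[\S 6]{Cam}. Examples of Picard rank 1 have been constructed from key varieties for almost all Hilbert series in codimension 4 \cite{CD,Tak21,Tak24}, while \cite[\S 1.2]{Tak24} records the question for the families of \cite{BKR} as unverified.

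Several ideas below are borrowed. The use of bigraded rings for links comes from \cite{BZ} and, more generally, \cite{HK}. The bigrading and the equations \eqref{eqR} are Campo's. So is the observation that the terms $y_1^2,y_1y_2,y_2^2$ of the quadratic pfaffian detect missed and simultaneous flips. We study flips through $\C^*$-covers, following Reid and Brown \cite{Bro}. Section \ref{picard} is a defect computation in the tradition of \cite{Cle}, and is close to \cite{BF} and to the node count in \cite{BKR}. No result of \cite{Cam} is used in the proofs.

\section{The Main Theorem}

The ground field is $\C$. Numbers preceded by \# refer to the Graded Ring Database \cite{grdb}.

Give $x_1,x_2,x_3$ the weights $1,a,b$, with $a\le b$ and $a+b=r$. Give $y_1,\dots,y_4$ the \emph{ideal weights} $d_1\ge d_2\ge d_3\ge d_4$. A \emph{Tom matrix} is a graded skew $5\times5$ matrix $M$ made of a row $p=(p_1,\dots,p_4)$ of forms of positive degree and a skew $4\times4$ block $A$ with entries in $(y_1,\dots,y_4)$. Its pfaffians define $Z\subset\PP(1,a,b,d_1,\dots,d_4)$, which contains the plane $D=\{y=0\}=\PP(1,a,b)$.

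\begin{definition}
A \emph{general Fano 3-fold of Tom type} is the codimension 4 unprojection $X$ of a general pair $D\subset Z$ in one of the Tom families of \cite{BKR}. The \emph{Tom centre} $P\in X$ is the image of $D$. We say that $X$ is in \emph{$\PP^2\times\PP^2$ format} if, after row and column operations, $A_{12}=A_{34}=0$ and the other four entries of $A$ generate the ideal of $D$.
\end{definition}

In $\PP^2\times\PP^2$ format the equations of $X$ are the $2\times2$ minors of a $3\times3$ matrix \cite[\S 2.2]{BKR}. These 3-folds are the subject of \cite{BKQ}, and they are excluded from the theorem of \cite{Cam}.

A contraction has \emph{type $(m,n)$} if its contracted curves sweep out a locus of dimension $m$ whose image has dimension $n$. \emph{Two simultaneous flips} means one extremal flip based at two points. A flip with local base $Z^\circ$ is a variation of $\C^*$-quotients of the 4-fold $U=\Spec\bigoplus_{m\in\Z}H^0(Z^\circ,-mK)$. It is a \emph{hypersurface flip} if $U$ has embedding dimension at most 5 at the fixed point. It is a \emph{toric flip} if the germ of $U$ there, with its action, is analytically toric.

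\begin{theorem}\label{main}
Let $X$ be a general Fano 3-fold of Tom type that is not in $\PP^2\times\PP^2$ format, and let $P$ be its Tom centre.
\begin{enumerate}[label=\textbf{(\Alph*)}]
\item The Kawamata blow-up of $P$ initiates a link to a Mori fibre space. It is followed by one extremal flop of finitely many smooth rational curves, and then by:
\begin{enumerate}[label=\textbf{(\roman*)}]
\item $d_1>d_2>d_3>d_4$: two flips, of which at most one is missed, and a divisorial contraction of type $(2,0)$ to a Fano 3-fold;
\item $d_1>d_2=d_3>d_4$: a flip, possibly missed, and a divisorial contraction of type $(2,1)$ to a Fano 3-fold;
\item $d_1=d_2>d_3>d_4$: two simultaneous flips and a divisorial contraction of type $(2,0)$ to a Fano 3-fold;
\item $d_1>d_2>d_3=d_4$: two hypersurface flips, of which at most one is missed, and a del Pezzo fibration over $\PP^1$;
\item $d_1=d_2>d_3=d_4$: two simultaneous flips and a del Pezzo fibration over $\PP^1$;
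\item $d_1>d_2=d_3=d_4$: a toric flip, possibly missed, and a conic bundle over $\PP^2$;
\item $d_1=d_2=d_3>d_4$: a divisorial contraction of type $(2,1)$ to a Fano 3-fold;
\item $d_1=d_2=d_3=d_4$: a divisorial contraction to $\PP^3$.
\end{enumerate}
In cases (i), (ii), (iv), (vi) the flips are indexed by the $d_j>d_3$, and the $j$-th is missed exactly when $y_j^2$ occurs in $\Pf A$. This happens for \#1218 and \#1413 in (ii), and for \#6865 in (vi).
\item The Mori fibre space at the end of the link is not isomorphic to $X$.
\item We have $\rho_X=1$, the link is a Sarkisov link, and $X$ is not birationally rigid.
\end{enumerate}
\end{theorem}

\begin{remark}
We compare this with Theorem 2.1 in the arXiv version of \cite{Cam}. There $\rho_X=1$ is a hypothesis of (C). The missed flips in (i) and (iv) appear in the proof there, although not in the statement. Case (viii) is stated there as a conic bundle over a quadric surface. That conclusion holds exactly in $\PP^2\times\PP^2$ format, and we prove it for that format in \S\ref{lastcase}. Section \ref{examples} gives a family for which it fails.
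\end{remark}

\section{The input data}

\subsection{The unprojection setup}\label{setup}
Write $A=\sum y_jN_j(x,y)$. We view $p$ as a vector of $W=\C[x,y]^4$, and $A,N_j$ as elements of $\bigwedge^2W$. The five pfaffians are then $\Pf A$ and the components of $p\wedge A$. Where an entry of $M$ is non-zero, the three pfaffians that contain it generate the other two. Let $J$ be the $4\times4$ matrix of the linear map $\eta\mapsto p\wedge\sum\eta_jN_j$. We start from the two results that construct $X$.

\begin{theorem}[{\cite[\S 5.3 and Theorem 5.6]{Pap}}]\label{pap}
There are universal polynomials $g_1,\dots,g_4$ in the entries of $p$ and of the $N_j$, quadratic in $p$, such that $Jg=0$, the cofactors of $J$ are $\pm p_ig_j$, and $y_ig_j-y_jg_i$ lies in the pfaffian ideal. The unprojection is defined by
\begin{equation}\label{eqX}
\Pf A=0,\qquad p\wedge A=0,\qquad sy_j=g_j\quad(j=1,\dots,4).
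\end{equation}
These equations generate a Gorenstein ideal of codimension 4 when $p,y,N_j$ consist of indeterminates, and hence after any substitution that preserves the codimension.
\end{theorem}

\begin{theorem}[{\cite[Lemma 3.1 and Theorem 3.2]{BKR}}]\label{bkr}
The 3-fold $X$ is a quasi-smooth terminal Fano 3-fold, and its anticanonical ring is minimally generated by the eight variables $x,y,s$. The point $P$ has type $\frac1r(1,a,b)$. The 3-fold $Z$ has $-K_Z=\cO(1)$, and is quasi-smooth apart from a non-empty finite set of ordinary nodes on $D$. The Kawamata blow-up $Y_1$ of $P$ is a small resolution of these nodes, and its exceptional divisor $E$ maps isomorphically to $D$.
\end{theorem}

Write $C_X,C_Z$ for the affine cones. Along $D$ the Jacobian matrix of $Z$ reduces to $J$. So $J|_D$ has rank 2 at the nodes and rank 3 elsewhere, and therefore
\begin{equation}\label{onD}
\text{$p$ has no zero on $D$, and the zeros of $g$ on $D$ are the nodes.}
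\end{equation}
Put $\pi_k=\deg p_k$ and $\delta=\deg\Pf A$. There is an integer $\kappa$ with $\deg A_{kl}=\pi_k+\pi_l-\kappa$. The adjunction number of $Z$ is half the sum of the degrees of the pfaffians, that is, $2\delta+\kappa$. Thus $-K_Z=\cO(1)$ says that
\begin{equation}\label{adj}
\kappa=r-\eps,\qquad\text{where }\eps:=2\delta-(d_1+d_2+d_3+d_4).
\end{equation}

\begin{definition}
Let $q(y)=\Pf\big(\sum y_jN_j(0)\big)$ be the quadratic part of $\Pf A$. It has weighted degree $\delta$. For $\lambda\in\Q$ set
\[
B_\lambda=\{\,q=0,\ y_j=0\text{ whenever }d_j\ne\lambda\,\}\subset\PP^3 .
\]
\end{definition}

The next statement is proved in Section \ref{picard}, using only the present subsection.

\begin{proposition}\label{rho}
We have $\eps\ge0$. If $\eps>0$, then $\rho_X=1$. If $\eps=0$, then $q$ has rank 4, $X$ is in $\PP^2\times\PP^2$ format, and $\rho_X\le2$.
\end{proposition}

\subsection{The bigraded ring of the Kawamata blow-up}
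Put $H=-K_{Y_1}$ and $L_\lambda=\lambda H-E$. Introduce a variable $t$, and assign the degrees
\[
\deg t=E,\qquad \deg s=rH+E,\qquad \deg(x_1,x_2,x_3)=(H,aH,bH),\qquad \deg y_j=L_{d_j}.
\]
Let $p',N_j',g_j'$ be $p,N_j,g_j$ evaluated at $(x,ty)$. Put $A'=\sum y_jN'_j$, and let $M'$ be the matrix made of $p'$ and $A'$. Define $V=\Spec R\subset\Aff^9$ by
\begin{equation}\label{eqR}
\Pf A'=0,\qquad p'\wedge A'=0,\qquad sy_j=g'_j\quad(j=1,\dots,4).
\end{equation}
These equations have no linear terms. \emph{Modulo $t,s,x$ they reduce to the single equation $q=0$.}

By \eqref{onD}, $V$ is the union of four pieces.
\begin{itemize}
\item The part $t\neq0$. The map $(x,ty,s/t;t)$ identifies it with $C_X\times\C^*$.
\item The part $t=0$, $s\ne0$. As a scheme it is the graph $y=g(x,0)/s$ over $\Aff^3\times\C^*$. Indeed $Jg=0$, and $p'\wedge A'=0$ implies $\Pf A'=0$ where $p'\ne0$. Call its closure $V_0$.
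\item The part $t=s=0$, $x\neq0$. Here $x$ lies over a node and $y\in\ker J(x,0)$, so the dimension is 3.
\item The part $t=s=x=0$, which is $\Sigma=\{q=0\}\subset\Aff^4$.
\end{itemize}
Hence $\dim V=5$, and $V$ is Gorenstein by Theorem \ref{pap}. In particular it is unmixed, so it is integral. The map $(x,ty)\colon V\to C_Z$ sends $V_0$ onto the cone over $D$. If $g_j|_D\neq0$, then $x,y_j,t$ are local coordinates on $V$ at a general point of $V_0$, and $x,ty_j$ are local coordinates on $C_Z$ at its image.

\begin{proposition}\label{cox}
If $q\ne0$, then $R=\bigoplus_{m,n\in\Z}H^0(Y_1,mH+nE)$.
\end{proposition}

\begin{proof}
Now $\dim\Sigma=3$, so the divisor of $t$ is $V_0$. Thus $V$ is regular in codimension 1, and so it is normal. An element of $R[1/t]$ of degree $mH+nE$ has the form $ft^n$, with $f\in H^0(X,-mK_X)=H^0(Z\setminus D,\cO(m))$. It lies in $R$ exactly when its order along $V_0$, which is $\ord_Df+n$, is non-negative.
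\end{proof}

\begin{lemma}\label{qzero}
If $q=0$, then $d_1=d_4$ and $(y_1:\dots:y_4)\colon Z\dashrightarrow\PP^3$ is birational.
\end{lemma}

\begin{proof}
Let $\Omega$ generate $\omega_{C_Z}$ and put $\Theta=\Omega\wedge dt/t$. The form $\Theta$ generates $\omega_V$ where $t\ne0$, because $C_X$ and $C_Z\setminus\{y=0\}$ agree in codimension 1. The local coordinates above show that it also does so at a general point of $V_0$. The module $\omega_V$ is free, as $R$ has a positive grading, and the units of $R[1/t]$ are the monomials in $t$. So $\Theta$ generates $\omega_V$ everywhere.

Since $q=0$, the locus $\Sigma=\Aff^4$ is a divisor of $V$. Let $v$ be the valuation of a divisor above it on the normalisation. By the conductor formula $v(\Theta)\le0$, with equality only if $V$ is normal at the generic point of $\Sigma$. The restriction of $v$ to $\C(C_Z)$ is $c\cdot\ord_F$, where $c\ge1$ and $F$ is a divisor centred at the vertex. Logarithmic forms have at most simple poles, so
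\[
0\ \ge\ v(\Theta)\ \ge\ c\,(\ord_F\Omega+1)-1 .
\]
The weighted blow-up of the vertex of $C_Z$ is crepant, because $\Omega$ has weight 1. It is also terminal: its singularities are products of a node with a line, or have type $\frac1m(1,k,-k,-1)$ with $k$ prime to $m$. So $F$ is its exceptional divisor, $c=1$ and $v(\Theta)=0$.

Thus $v(f)=\deg f$ for every form $f$ on $Z$. In particular $d_j=v(ty_j)=v(t)$ for all $j$. Moreover $v$ is trivial on $\C(Z)$. So $\C(Z)$ embeds in the degree zero part of the residue field $\C(\Sigma)$, which is the field generated by the $y_i/y_j$.
\end{proof}

\section{Description of the links and proof of the Main Theorem}

Let $X$ be as in Theorem \ref{main}. By Proposition \ref{rho} we have $\eps>0$ and $\rho_{Y_1}=2$. So $Y_1\to Z$ is extremal, and its flop $Y_2$ is obtained by taking the other small resolution of every node. Since $-K_{Y_2}$ is big, the minimal model program \cite{KM} gives
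\[
X\longleftarrow Y_1\overset{\text{flop}}{\dashrightarrow}Y_2\overset{\text{flip}}{\dashrightarrow}\cdots\overset{\text{flip}}{\dashrightarrow}Y_l\overset{\Phi'}{\longrightarrow}X',
\]
where $\Phi'$ is either a Mori fibration or a divisorial contraction to a Fano 3-fold of Picard rank 1. This is a Sarkisov link, so (C) will follow from (B). It remains to identify the steps. Until \S\ref{lastcase} we assume $d_1>d_4$. Then $q\ne0$ by Lemma \ref{qzero}, and Proposition \ref{cox} applies.

\subsection{Reading the link from the quadric}
Identify the divisor classes of all the $Y_i$. By Proposition \ref{cox}, the effective cone is spanned by $E$ and $L_{d_4}$. The nef cones of $Y_2,\dots,Y_l$ fill the sector between $H$ and the class $L_\mu$ that defines $\Phi'$. Rational classes in this sector are semiample on some $Y_i$, so they are movable. For $\lambda<\mu$ the class $L_\lambda$ is negative on the curves contracted by $\Phi'$, so it is not movable.

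\begin{lemma}\label{prime}
The divisor of $y_4$ is prime, and $\mu=d_3$.
\end{lemma}

\begin{proof}
The class $L_{d_4}$ is extremal in the effective cone, so each component of the divisor of $y_4$ is numerically a positive multiple of it. A flopping curve lies in the smooth locus of $Y_1$ and has degree $-1$ against $L_{d_4}$. Each component contributes a negative integer to this degree. So there is only one component, and it is reduced.

As \eqref{eqR} has no linear terms, $y_4$ does not divide $y_3$. Since $H$ is semiample on $Y_1$, the sections $y_3^k$ and $y_4^k\,H^0(k(d_3-d_4)H)$ have no common divisor for suitable $k$. So $L_{d_3}$ is movable. If $\lambda<d_3$, every monomial whose degree is a positive multiple of $L_\lambda$ contains $y_4$, so $L_\lambda$ is not movable.
\end{proof}

\begin{lemma}\label{key}
Suppose that $L_\lambda$ is semiample on $Y_i$, and let $\varphi\colon Y_i\to Z_\lambda=\Proj\bigoplus_kR_{kL_\lambda}$ be its contraction. The set of points where $\varphi$ has a fibre of positive dimension is $B_\lambda$.
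\end{lemma}

\begin{proof}
Call $f\in R_{kL_\lambda}$ \emph{mixed} if it has a homogeneous factor whose degree is not proportional to $L_\lambda$. Suppose that a mixed element is non-zero at $z\in Z_\lambda$. Then two independent classes vanish on every curve of $\varphi^{-1}(z)$, so this fibre is finite. Conversely, suppose that the fibre is finite. Then $\varphi$ is an isomorphism near $z$. For $mH$ Cartier and $k$ large and divisible, both $kL_\lambda+mH$ and $kL_\lambda-mH$ have a section that is non-zero at $\varphi^{-1}(z)$. Their product is mixed.

So the set in question is the zero locus of the mixed elements. These have the same span as the monomials that involve a variable whose degree is off the ray of $L_\lambda$. Setting all such variables to zero in \eqref{eqR} leaves the coordinate ring of $B_\lambda$.
\end{proof}

\begin{theorem}\label{rule}
The flips of the link correspond, in decreasing order, to the ideal weights $d>d_3$ with $B_d\ne\emptyset$. The base of such a flip is $B_d$, which is therefore finite. If $d_3>d_4$, then $\Phi'$ contracts the divisor $\{y_4=0\}$ onto $B_{d_3}$. If $d_3=d_4$, then $\Phi'$ is a fibration over $B_{d_3}$.
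\end{theorem}

\begin{proof}
The claims on flips are immediate from the two lemmas. If $d_3>d_4$, then $L_{d_3}$ is big, so $\Phi'$ is divisorial. The class $L_{d_4}$ is negative on its fibres, so the exceptional divisor is $\{y_4=0\}$. Its image is $B_{d_3}$ by Lemma \ref{key}. If $d_3=d_4$, then $L_{d_3}$ is not big, so every fibre has positive dimension and $X'=B_{d_3}$.
\end{proof}

\subsection{Proof of (B)}
If $\Phi'$ is a fibration, then $\rho_{Y_l}=2\neq\rho_X$. Otherwise $\Phi'$ contracts $\{y_4=0\}$, so the anticanonical ring of $X'$ is $R/(y_4-1)$. The equation $sy_4=g_4'$ eliminates $s$, and this ring is generated by the seven elements $t,x_1,x_2,x_3,y_1,y_2,y_3$. The anticanonical ring of $X$ needs eight generators. Hence $X'\not\cong X$.

\subsection{Proof of (i)--(vii): the steps}
We apply Theorem \ref{rule}, according to the number of variables $y_j$ of weight $d$.

Suppose first that $d>d_4$. If there is one such variable $y_j$, then $B_d$ is empty when $y_j^2$ occurs in $q$, and is a point otherwise. As $q$ is weighted homogeneous, it cannot contain both $y_1^2$ and $y_2^2$ when $d_1>d_2$. This gives the flips in (i), (ii), (iv), (vi), and the type $(2,0)$ in (i) and (iii).

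If there are two such variables, the restriction of $q$ to them is a sum of products of general linear forms, one product for each term of $\Pf A$ whose two factors have degree $d$. So $B_d$ is either a line or two distinct points. In (iii) and (v) the set $B_{d_1}$ is finite, so there are two simultaneous flips. In (ii) the set $B_{d_3}$ is irreducible, so it is a line and the type is $(2,1)$.

If there are three, we are in (vii). Then $B_{d_3}$ is cut out of $\PP^2$ by one equation, and it is the image of a contracted divisor. So it is a curve, and the type is $(2,1)$.

Finally, $\eps>0$ gives $\delta>2d_4$, so $q$ vanishes on the subspace of weight $d_4$. The base of the Mori fibration is thus $\PP^1$ in (iv) and (v), and $\PP^2$ in (vi).

This establishes the steps of the link in (i)--(vii). The next two subsections treat the named families and the local form of the flips.

\subsection{Proof of (ii) and (vi): the named families}

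\begin{lemma}\label{ones}
Suppose that $d_1-1=d_2=d_3\le d_4+1$ and that the flip is not missed. Then at least one of $a,b,d_2$ equals 1 in case (ii), and at least two do in case (vi).
\end{lemma}

\begin{proof}
Here $\eps>0$ gives $\delta>2d_2$. So $q=y_1\ell$, with $\ell\neq0$ linear in the variables $y_j$ of weight $d_2$. Let $\Gamma$ be a general fibre of $\Phi'$ of positive dimension. In (ii) it is a fibre of the blow-up of a smooth curve in a smooth 3-fold, and in (vi) it is a smooth conic. So $H^0(\Gamma,H)$ has dimension 2 or 3 respectively, and the sections of $H+nL_{d_2}$ surject onto it for $n$ large and divisible.

On $\Gamma$ the variables $y_j$ of weight $d_2$ are constants, and in (ii) $y_4$ vanishes. So $H^0(\Gamma,H)$ is spanned by $y_1$, $x_1$, and those of $x_2,x_3,t$ for which the corresponding number $a,b,d_2$ is 1. The equation $\Pf A'=0$ is a linear relation among these that eliminates $y_1$.
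\end{proof}

The data $(a,b;d_1,\dots,d_4)$ of \#1218, \#1413 and \#6865 are $(2,3;6,5,5,4)$, $(2,3;5,4,4,3)$ and $(1,3;3,2,2,2)$; see \cite{grdb} or \cite[Table 2]{Tak21}. By the lemma, the flip is missed in all three.

\subsection{Proof of (iv) and (vi): the local form of the flips}\label{local}
Put $d=d_3=d_4$, and consider the flip indexed by $d_j$. By Proposition \ref{cox}, its 4-fold is $U=V\cap\{y_j=1\}$. After eliminating $s$, it is defined in $\Aff^7$ by the pfaffians of $M'$. The weights of $t,x_1,x_2,x_3,y_i$ are $d_j,1,a,b,d_i-d_j$.

Let $U^+,U^-\subset U$ be the loci where the negative, respectively positive, coordinates vanish. They are the surfaces over the flipping and the flipped curves. The complements $U\setminus U^-$ and $U\setminus U^+$ are the canonical $\C^*$-covers of the two sides of the flip. Such a cover is smooth with free action over a smooth point, and it is smooth over a terminal quotient point. Terminal 3-folds have isolated singularities, and $Y_2$ has only quotient singularities. Hence:
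\begin{itemize}
\item at a general point of each component of $U^-$, the 4-fold $U$ is smooth and the action is free;
\item if $j=1$, then $U\setminus U^-$ is smooth.
\end{itemize}

\smallskip
\emph{The negative weights.} We claim that $U^-$ is a plane whose weights $(-e,-e')$ are $(-1,-1)$, except that $e'=e+1$ for $j=1$ in (iv).

If $j=2$, then $U^-$ is the $(y_3,y_4)$-plane, and freeness gives $d_2=d+1$. Let $j=1$. Since $\eps>0$ gives $\delta>d_2+d$, we have $q=y_1\ell+\gamma y_2^2$ with $\ell$ linear in $y_2,y_3,y_4$ and $\gamma\in\C$. In (vi) we have $\gamma=0$, so $U^-=\{\ell=0\}$ and $d_1=d+1$. In (iv) we have $d_1-d\ge2$, so by freeness $U^-$ does not contain the $(y_3,y_4)$-plane. We may therefore take $\ell=y_3$. Then $U^-$ has coordinates $y_2,y_4$, with $e=d_1-d_2$ and $e'=d_1-d$. If $\gamma=0$, the second flip occurs, so $d_2=d+1$. If $\gamma\ne0$, then $e'=2e$, and freeness gives $e=1$. The claim follows.

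\smallskip
\emph{A count.} Suppose that, near a general point of $U^-$, the 4-fold $U$ is defined by homogeneous equations $f_1,\dots,f_c$ without linear terms. Let the coordinates be $u,u'$, of weights $-e,-e'$, and $z_1,\dots,z_{c+2}$, of weights $w_i>0$. By smoothness we can number the $z_i$ so that $f_i$ contains $z_i$ times a non-constant monomial in $u,u'$. Thus $w_i-\wt f_i\ge e$, and
\begin{equation}\label{count}
\sigma:=\sum w_i-e-e'-\sum\wt f_i\ \ge\ 2+(c-1)e-e' .
\end{equation}
On the other hand, \eqref{adj} gives $\sigma=1-m$ for the three pfaffians that contain an entry of $M'$ of weight $m$. Eliminating variables does not change $\sigma$.

If $M'$ vanished at the origin of $\Aff^7$, then $j=2$, and some entry would be a non-zero linear form on $U^-$. Taking $c=3$ and $m=-1$ in \eqref{count} would give $2\ge3$. So some entry is a unit, and $U$ is a complete intersection at the origin with $\sigma=1$. For a minimal embedding, \eqref{count} reads $(c-1)e\le e'-1$. Hence $c\le1$, unless $j=1$, $e'=e+1$ and $c=2$.

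In that last case equality holds, so $\wt f_i=w_i-e$ for $i=1,2$. These weights are at least 2, because $f_1,f_2$ cut out the surface $U^+$ in $\Aff^4$. Suppose that both are at most $w_i$, for some $i\in\{1,2\}$. Then the $z_i$-axis lies in $U$, and only the monomials $z_iu$ and $z_iu'$ can contribute to the Jacobian along it. Smoothness of $U\setminus U^-$ forces $\{\wt f_1,\wt f_2\}=\{w_i-e,w_i-e-1\}$, so $w_1+w_2=2w_i-1$. If $w_1\le w_2$, this applies to $i=2$ and gives $w_2=w_1+1$. It then applies to $i=1$ as well, which is absurd. So all these flips are hypersurface flips, and (iv) is proved.

\smallskip
\emph{The flip in (vi) is toric.} If $c=0$, it is the toric flip $(2,1,-1,-1)$. If $c=1$, equality in \eqref{count} gives weights $(k+1,1,1,-1,-1)$ and one equation $f$ of weight $k\ge2$.

We first show that every entry of $A$ has degree $d$ or $d+1$. Since $\delta=2d+1$, the alternative is that some entry has degree less than $d$ and so vanishes. Then, by generality, $\Pf A'=0$ reads $\ell_1\alpha_1=0$ or $\ell_1\alpha_1=\ell_2\alpha_2$. Here $\ell_1,\ell_2$ are independent linear forms in $y_2,y_3,y_4$, and $\alpha_1,\alpha_2$ contain the term $y_1$. This is impossible, because $R$ is a domain without linear relations and Lemma \ref{prime} applies to $\ell_1$. It follows that any two of the $\pi_i$ differ by at most 1.

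Say that the unit entry is $A'_{34}$. The pfaffians that contain it have weights $-1,\pi_1,\pi_2$. So $\{\pi_1,\pi_2\}=\{k,h\}$, where $h$ is the weight of the eliminated positive variable, and $\{d+1,a,b\}=\{k+1,1,h\}$ as multisets. By Lemma \ref{ones}, either $a=b=1$ or $a=d=1$. In the first case $h=1$, so $k=2$. In the second case $h=2$ and $b=k+1\le4$. If $k=3$, then every $\pi_i$ is 2 or 3, so $p$ vanishes at the coordinate point of $x_3$, against \eqref{onD}. Thus again $k=2$.

On $U^+$ the block $A'$ is constant, so $U^+$ is cut out by two general forms in $t,x$ of weights $h$ and 2. Hence the quadratic part of $f$ is $z_1u+z_2z_3$ in suitable coordinates. By the equivariant splitting lemma we may take $f=z_1u+z_2z_3+\psi(u')$, and $\psi=0$ because it has weight 2. This germ is toric, and (vi) is proved.

\subsection{Proof of (viii)}\label{lastcase}
Let all the $d_j$ equal $d$. The $y_j$ generate the ideal of $D$, and over each node $Y_2$ is the blow-up of this ideal. So they generate $L_d$ on $Y_2$ and define a morphism $Y_2\to\PP^3$. Since $\eps>0$ gives $\delta>2d$, we have $q=0$, and the morphism is birational by Lemma \ref{qzero}. As $\rho_{Y_2}=2$ and $\PP^3$ is smooth, it is the divisorial contraction $\Phi'$. Part (B) holds because $X$ is singular. This completes the proof of Theorem \ref{main}. \qed

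\smallskip
If instead $X$ is in $\PP^2\times\PP^2$ format, then $\eps=0$ and $q$ has rank 4. By Proposition \ref{cox} the section ring of $L_d$ is $\C[y]/(q)$. So $Y_2$ maps with connected fibres onto a smooth quadric surface. Since $\rho_{Y_2}\le3$ and $-K_{Y_2}$ is big, this is a Mori conic bundle, as stated in \cite{Cam}.

\section{Examples}\label{examples}

\subsection{Example for (i): \#10985}
For the matrix of \cite[\S 5.1]{Cam} the ideal weights are $(6,5,4,3)$ and $q=-y_1y_3-y_2^2$. So $B_6$ is a point, $B_5$ is empty and $B_4$ is a point. The flop is followed by one flip and a contraction of type $(2,0)$, in agreement with the computation there.

\subsection{Examples for (ii) and (vi)}
The families \#1253 and \#16227 have data $(2,5;5,4,4,3)$ and $(2,3;2,1,1,1)$ \cite[Table 2]{Tak21}. By Lemma \ref{ones} they also miss the flip, so the three families named in Theorem \ref{main} are not the only ones that do.

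The singular toric germ of \S\ref{local} does occur. Take $X\subset\PP(1^5,2,3,4)$, whose only singular point is $P=\frac14(1,1,3)$. The pfaffians have degrees $3,3,4,4,4$. If $\delta=4$, the $\pi_i$ are $1,1,2,2$, against \eqref{onD}. So $\delta=3$ and the flip is not missed. It is not $(2,1,-1,-1)$, because $Y_2$ has no point of index 2.

\subsection{Example for (viii): \#24078}
Here $X\subset\PP(1^6,2,3)$, $P=\frac13(1,1,2)$ and all the $d_j$ equal 1. The Tom format without a zero entry (see \cite[\S 3.4]{BKR}) has $(\pi_i)=(1,1,1,2)$ and $\delta=3$. It also appears in \cite[Theorem 1.2 and Table 1]{Tak21}. We get $\eps=2$, so the link ends at $\PP^3$ and not at a conic bundle.

\section{The Picard rank of Fano 3-folds of Tom type}\label{picard}

We now prove Proposition \ref{rho}. Let $G$ be the symmetric matrix over $\C[x,y]$ of the quadratic form $\eta\mapsto\Pf(\sum\eta_jN_j)$. Then $G(0)$ is the matrix of $q$, and $\det G$ is homogeneous of degree $2\eps$.

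\begin{lemma}\label{gram}
The polynomial $\det G$ is not zero.
\end{lemma}

\begin{proof}
Write $u=(x,y)\in\Aff^7$, take new variables $\eta,\xi\in\Aff^4$, and put $\alpha=\sum\eta_jN_j(u)$. Let $\Xi\subset\Aff^{15}$ be the locus where the five equations $\Pf\alpha=\xi\wedge\alpha=0$ hold and their Jacobian has rank at most 2. It is a cone for positive weights. The eight equations $\eta=y$, $\xi=p(u)$ cut it down to a subset of the singular locus of $C_Z$, which has dimension 1. So $\dim\Xi\le9$.

Suppose that $Gv=0$ for a non-zero polynomial vector $v(u)$. Assume first that $\sum v_jN_j\neq0$. Take $u$ general and $\eta$ a non-zero multiple of $v(u)$. Then $\Pf\alpha=\eta^TG\eta$ vanishes together with its differential, since $v^T(dG)v=0$. As $\alpha\ne0$, it is one of three local equations. So $(u,\eta,\xi)\in\Xi$ for every $\xi$ in the plane of $\alpha$, and $\dim\Xi\ge7+1+2$.

Assume now that $\sum v_jN_j=0$, and choose $j$ with $v_j\ne0$. At $\eta=0$ the Jacobian is the matrix $J$ formed with $\xi$ in place of $p$, and it kills $v$. Where it has rank 3, its kernel is spanned by $g$. So $\Xi$ contains $\{\eta=0,\ g_j=0,\ v_j\ne0\}$, and $\dim\Xi\ge7+3$. Both cases are impossible.
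\end{proof}

It follows that $\eps\ge0$. Suppose that $\eps=0$. Then $G$ is invertible, so $q$ has rank 4. The orthogonal complement of the $N_j$ in $\bigwedge^2W$ is graded free of rank 2, with a unimodular form. The diagonal entries of its Gram matrix have opposite degrees, so either one of them vanishes or the matrix is constant. In both cases it has a homogeneous isotropic basis. The two basis vectors are decomposable and define complementary graded summands of $W$. So they are $e_1\wedge e_2$ and $e_3\wedge e_4$ for a homogeneous basis $e_i$ of $W$. In this basis $X$ is in $\PP^2\times\PP^2$ format. The rest of Proposition \ref{rho} is the following bound.

\begin{lemma}
We have $\rho_X\le1+h^0(D,\cO(-\eps))$.
\end{lemma}

\begin{proof}
We treat $Y_1$, $Z$ and $D$ as orbifolds, so that $\cO(1)$ is invertible and $Z$ is a local complete intersection. By Hodge theory and Serre duality, $\rho_{Y_1}\le h^2(Y_1,T_{Y_1}(-1))$. The map $Y_1\to Z$ is an isomorphism away from finitely many fibres, which are curves. So the Leray spectral sequence gives
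\[
\rho_X+1\le h^2(Z,T_Z(-1)).
\]

Let $\mathcal N$ be the normal bundle of $Z$, and let $\mathcal T$ be the sum of the $\cO_Z(w)$ over the seven weights $w$. The Jacobian gives an exact sequence
\[
0\to\widehat T\to\mathcal T\to\mathcal N\to\mathcal C\to0 ,
\]
where $\mathcal C$ has length 1 at each node and $\widehat T/\cO_Z=T_Z$. The conormal module of a codimension 3 Gorenstein prime ideal in a polynomial ring is Cohen--Macaulay \cite{Her}. Hence $H^1(\mathcal N(-1))=H^2(\mathcal N^*)^*=0$. Also $H^1$ and $H^2$ of $\mathcal T(-1)$ vanish, and $h^3(\cO_Z(-1))=1$. Therefore
\begin{equation}\label{defect}
\rho_X\le h^2(\widehat T(-1))=\dim\coker\big(H^0(\mathcal N(-1))\to H^0(\mathcal C(-1))\big).
\end{equation}

We estimate this cokernel on $D$. First order variations of $A$ give a map $\bigoplus_{k<l}\cO_Z(\deg A_{kl})\to\mathcal N$. On $D$ it is $\dot A\mapsto p\wedge\dot A$, which has rank 3 by \eqref{onD}. So it is onto $\mathcal N|_D$, with kernel $p\wedge W$. The Jacobian on $D$ is $J$, so $\mathcal C$ is the cokernel of
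\[
\phi\colon\bigoplus_k\cO_D(\pi_k-\kappa)\oplus\bigoplus_j\cO_D(d_j)\longrightarrow\bigoplus_{k<l}\cO_D(\deg A_{kl}),\qquad(\zeta,\eta)\mapsto p\wedge\zeta+\sum\eta_jN_j .
\]
By \eqref{onD}, the kernel of $\zeta\mapsto p\wedge\zeta$ is generated by $p$, and the kernel of $J$ is generated by $g$. This gives
\[
0\to\cO_D(-\kappa)\to\ker\phi\to\cO_D(-r)\to0 .
\]
Forms on $D$ lift to $Z$, and $H^1(\cO_D(m))=0$ for all $m$. So the right side of \eqref{defect} is at most $h^1((\im\phi)(-1))\le h^2((\ker\phi)(-1))$. Since $\omega_D=\cO(-r-1)$, we conclude that
\[
\rho_X\le h^2(\cO_D(-r-1))+h^2(\cO_D(-\kappa-1))=1+h^0(\cO_D(\kappa-r)),
\]
and $\kappa-r=-\eps$ by \eqref{adj}.
\end{proof}

\end{document}
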